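\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\inv}{inv}
\newcommand{\delete}{\smallsetminus}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cQ}{\mathcal Q}

\title{Counting 1324-avoiders with few inversions\\ by inclusion--exclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  \noindent
  We give a short proof of the formula of Linusson and Verkama for the number of
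  $1324$-avoiding permutations of length $n$ with $k$ inversions, in its full
  range $n \geq (k+7)/2$. Their structure theorem is obtained from a single edge
  count in the inversion graph. The formula then follows by applying the same
  inclusion--exclusion to permutations and to pairs of integer partitions, and
  subtracting. We also show that the increase from length $n$ to length $n+1$
  counts the avoiders $\sigma$ of length $n+1$ with $k$ inversions such that
  $|\sigma_i - i| \geq n-1$ for some $i$.
\end{abstract}

\section{Introduction}

A permutation $\pi = \pi_1 \ldots \pi_n$ \emph{avoids} a pattern $\tau$ if none
of its subsequences is in the same relative order as $\tau$. Two entries of $\pi$
form an \emph{inversion} if the larger one comes first, and $\inv(\pi)$ is the
number of inversions. Let $\Av_n^k(\tau)$ be the set of $\tau$-avoiders of length
$n$ with $k$ inversions, and let $\av_n^k(\tau)$ be its cardinality. Words such
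as `left' and `above' refer to the plot of the points $(i,\pi_i)$.

\subsection{Inversions in 1324-avoiders}

The exponential growth rate of the number of $1324$-avoiders is unknown; Bevan,
Brignall, Elvey Price and Pantone \cite{BBEP} showed that it is at most $13.5$.
Claesson, Jel\'inek and Steingr\'imsson \cite{CJS} conjectured that
$\av_n^k(1324) \leq \av_{n+1}^k(1324)$ for all $n$ and $k$, and proved that this
would lower the bound to $13.002$. Linusson and Verkama \cite{LV} confirmed the
conjecture for $n \geq \frac{k+7}{2}$ by finding an exact formula, which we
reprove here. Write $p(j)$ for the number of integer partitions of $j$, and set
\begin{equation*}
  a(j) = \sum_{i=0}^{j} p(i)\,p(j-i), \qquad A(j) = \sum_{i=0}^{j} a(i),
\end{equation*}
so that $a(j) = A(j) = 0$ when $j < 0$.

\begin{theorem}[Linusson and Verkama \cite{LV}] \label{thm:main}
  If $k \geq 0$ and $n \geq \frac{k+7}{2}$, then
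  \begin{equation*}
    \av_n^k(1324) = a(k) - 4a(k-n+1) - 6\sum_{i=0}^{k-n} a(i).
  \end{equation*}
  Consequently,
  \begin{equation*}
    \av_{n+1}^k(1324) - \av_n^k(1324) = 4a(k-n+1) + 2a(k-n) \geq 0.
  \end{equation*}
  This difference is the number of $\sigma \in \Av_{n+1}^k(1324)$ such that
  $|\sigma_i - i| \geq n-1$ for some $i$.
\end{theorem}

\begin{remark}
  The last sentence is a variant of the combinatorial interpretation in
  \cite{LV}, where the difference counts the permutations missed by an injection
  $\Av_n^k(1324) \to \Av_{n+1}^k(1324)$. Both sets consist of six families, and
  four of these (the classes R1 and R2a of \cite{LV}) are common to the two.
\end{remark}

The proof in \cite{LV}, the only earlier one that we know of, has three stages.
A case analysis of regions of the plot shows that every permutation in question
is decomposable or \emph{almost decomposable}. A map to length $n+1$ is then
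defined and shown to be injective. Lastly, the permutations outside its image are
classified, with the help of a second structure theorem. Claesson, Linusson,
Ulfarsson and Verkama \cite{CLUV} applied this injection to subclasses of the
$1324$-avoiders, and Meng \cite{Meng} built on it to give a computer-assisted
proof of the conjecture for $k \leq 2n+6$. Verkama \cite{Verkama} restated the
first stage in terms of the connectivity of inversion graphs, and determined the
patterns for which it has an analogue with a bound of the form $2n - C$.

We keep the notion of almost-decomposability from \cite{LV}, and use it in the
graph-theoretic form of \cite{Verkama}. The first stage becomes one edge count.
The injection, the analysis of its image and the second structure theorem are not
needed. No result of \cite{LV} or of the later papers is assumed: we use only the
standard facts recalled next.

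\subsection{Decomposable permutations and partitions}

The \emph{inversion graph} $G_\pi$ has the entries of $\pi$ as vertices and the
inversions as edges. The \emph{direct sum} $\alpha \oplus \beta$ is formed by
placing the plot of $\beta$ above and to the right of the plot of $\alpha$. A
direct sum of two nonempty permutations is \emph{decomposable}, and the
indecomposable summands of $\pi$ are its \emph{components}. They are exactly the
connected components of $G_\pi$ (see \cite{KR}). Taking the inverse reflects the
plot in the diagonal, and taking the \emph{reverse-complement} turns it by $180$
degrees. Both operations preserve $1324$-avoidance and the isomorphism type of
$G_\pi$.

The decomposable $1324$-avoiders are the permutations
\begin{equation} \label{eq:form}
  \alpha \oplus 1 \oplus \dots \oplus 1 \oplus \beta,
\end{equation}
with zero or more middle summands, where $\alpha$ is an indecomposable
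$132$-avoider and $\beta$ is an indecomposable $213$-avoider
\cite[Lemma~14]{CJS}. Indeed, the two middle letters of a $1324$ lie in one
component, so a $1324$ exists precisely when there is a $132$ in the first
component, a $213$ in the last, or an inversion in any other.

Following \cite{CJS}, we encode $\alpha$ and $\beta$ by partitions, but we also
keep track of their lengths. Identify a partition $\lambda$ with its set of cells
$(i,j)$, $1 \leq j \leq \lambda_i$, and define its \emph{width} by
\begin{equation*}
  w(\lambda) = \max\{i + j : (i,j) \in \lambda\}, \qquad w(\varnothing) = 1.
\end{equation*}
Conjugation preserves the width, and $w(\lambda) \leq |\lambda| + 1$ because
$i + j \leq ij + 1$. A \emph{pair} will mean an ordered pair
$\omega = (\lambda,\mu)$ of partitions, and its \emph{size} is
$|\omega| = |\lambda| + |\mu|$. There are $a(j)$ pairs of size $j$. Whenever a
pair is named $\omega$, the letters $u$ and $v$ denote the widths of its first
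and second partition. Thus
\begin{equation} \label{eq:width bound}
  u + v \leq |\omega| + 2.
\end{equation}

\begin{lemma} \label{lem:code}
  There is a bijection $\omega \mapsto \omega[m]$ from the pairs with
  $u + v \leq m$ to the decomposable $1324$-avoiders of length $m$. The
  permutation $\omega[m]$ has $|\omega|$ inversions, and its first and last
  components have lengths $u$ and $v$.
\end{lemma}

\begin{proof}
  The inversion table $b_i = |\{j > i : \pi_j < \pi_i\}|$ is a bijection from the
  permutations of length $\ell$ to the sequences with $0 \leq b_i \leq \ell - i$,
  and it is weakly decreasing exactly when $\pi$ avoids $132$
  \cite[Lemma~10]{CJS}. Hence $\lambda$, padded with zeros, is the table of a
  $132$-avoider of length $\ell \geq 1$ exactly when $\ell \geq w(\lambda)$.
  Appending a zero changes $\pi$ to $\pi \oplus 1$, and every decomposable
  $132$-avoider has this form. So each $\lambda$ encodes exactly one
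  indecomposable $132$-avoider, whose length is $w(\lambda)$. In \eqref{eq:form},
  encode $\alpha$ by $\lambda$ and the reverse-complement of $\beta$ by $\mu$.
\end{proof}

For example, $\omega = ((3,1),(1,1))$ has $u = 4$, $v = 3$ and
$\omega[8] = 4213 \oplus 1 \oplus 312$. A graph with $m$ vertices and at most
$m-2$ edges is disconnected, so Lemma~\ref{lem:code} and \eqref{eq:width bound}
recover \cite[Proposition~15]{CJS}:
\begin{equation} \label{eq:stable}
  \av_m^j(1324) = a(j) \qquad \text{for } j \leq m-2.
\end{equation}

\subsection{Where the formula comes from}

We cover $\Av_n^k(1324)$ by five sets. The set $\cD$ holds the decomposable
permutations, and $\cL$, $\cB$, $\cR$, $\cT$ hold those that become decomposable
on losing their left, bottom, right or top entry. We cover the $a(k)$ pairs of
size $k$ in the same way. The set $\cD^*$ holds the pairs that are narrow enough
for Lemma~\ref{lem:code}, and $\cL^*$, $\cB^*$, $\cR^*$, $\cT^*$ hold those that
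become narrow enough on losing a first row or column. There is no need to
enumerate any of these sets, since corresponding terms of the two
inclusion--exclusion sums nearly cancel. Table~\ref{tab:terms} shows what is left.

\begin{table}[htb]
  \centering
  \begin{tabular}{lrcc} \toprule
    Term & Coefficient & Permutations minus pairs & Example: $n = k = 7$ \\ \midrule
    $\cD$ & $1$ & $0$ & $54 - 54$ \\
    $\cL$ & $4$ & $-A(k-n)$ & $19 - 20$ \\
    $\cL \cap \cT$ & $-2$ & $a(k-n+1)$ & $8 - 6$ \\
    $\cL \cap \cR$ & $-2$ & $A(k-n+1)$ & $9 - 6$ \\ \midrule
    Total & & $\av_n^k(1324) - a(k)$ & $96 - 110$ \\ \bottomrule
  \end{tabular}
  \caption{The two inclusion--exclusion sums, compared term by term.}
  \label{tab:terms}
\end{table}

\subsection{Structure of the paper}

Section~\ref{sec:structure} proves that the five sets of permutations cover
$\Av_n^k(1324)$. Section~\ref{sec:pairs} treats the pairs, and
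Section~\ref{sec:difference} compares the two sides and completes the proof of
Theorem~\ref{thm:main}. Section~\ref{sec:further} comments on the limits of the
argument. Throughout, $n$ and $k$ are fixed with $0 \leq k \leq 2n-7$; in
particular, $n \geq 4$.

\section{Few inversions force a cut vertex on the boundary} \label{sec:structure}

Call $\pi_1$, $1$, $\pi_n$ and $n$ the \emph{boundary entries} of a permutation
$\pi$ of length $n$. Taking the inverse exchanges the roles of $\pi_1$ and $1$,
and those of $\pi_n$ and $n$. We write $\pi \delete x$ for the pattern that
remains when the entry $x$ is removed. In the terminology of \cite{LV}, the
following theorem says that $\pi$ is almost decomposable. The statement is due to
Linusson and Verkama.

\begin{theorem} \label{thm:structure}
  If $\pi \in \Av_n^k(1324)$ is indecomposable, then $\pi \delete x$ is
  decomposable for some boundary entry $x$.
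\end{theorem}

The idea is to find a path in $G_\pi$ with at most five vertices, and then two
further edges for each vertex off the path. The path is supplied by the next
lemma, a form of the observation in \cite{LV} that the northwestern or the
southeastern region of the plot is occupied. See Figure~\ref{fig:paths}.

\begin{lemma} \label{lem:path}
  Let $\pi$ be an indecomposable $1324$-avoider of length $n$. Then $\pi$ or
  $\pi^{-1}$ satisfies one of the following.
  \begin{enumerate}
    \item[\textup{(i)}] $\pi_1 > \pi_n$.
    \item[\textup{(ii)}] $\pi_1 < \pi_n$, the entry $1$ is left of $n$, and some
      entry $c < \pi_1$ is right of $n$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  If (i) fails for both $\pi$ and $\pi^{-1}$, then $\pi_1 < \pi_n$ and $1$ is
  left of $n$. The set $N$ of entries adjacent to $1$ or $\pi_1$ then contains
  $1$ and $\pi_1$, but not $n$. Since $G_\pi$ is connected, it has an edge $cd$
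  with $c \in N$ and $d \notin N$. Passing to the inverse if necessary, we may
  assume that $c$ is adjacent to $\pi_1$. Then $c < \pi_1 < d$, so $c$ is right
  of $d$, which in turn is right of $1$. If $n$ were right of $c$, then
  $1\,d\,c\,n$ would be a $1324$.
\end{proof}

\begin{figure}[htb]
  \centering
  \begin{tikzpicture}[scale=0.6]
    \fill[blue!15] (2,0) rectangle (4,6);
    \draw[gray] (0,0) rectangle (6,6);
    \draw[very thick] (2,0) -- (0,4) -- (6,2) -- (4,6);
    \foreach \x/\y in {2/0,0/4,6/2,4/6} \fill (\x,\y) circle (5pt);
    \node[below=2pt] at (2,0) {$1$};
    \node[left=2pt] at (0,4) {$\pi_1$};
    \node[right=2pt] at (6,2) {$\pi_n$};
    \node[above=2pt] at (4,6) {$n$};
    \node at (3,-1.6) {(i)};
    \begin{scope}[shift={(10,0)}]
      \fill[blue!15] (1.5,0) rectangle (6,4.5);
      \draw[gray] (0,0) rectangle (6,6);
      \draw[very thick] (1.5,0) -- (0,3) -- (4.5,1.5) -- (3,6) -- (6,4.5);
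      \foreach \x/\y in {1.5/0,0/3,4.5/1.5,3/6,6/4.5} \fill (\x,\y) circle (5pt);
      \node[below=2pt] at (1.5,0) {$1$};
      \node[left=2pt] at (0,3) {$\pi_1$};
      \node[below right] at (4.5,1.5) {$c$};
      \node[above=2pt] at (3,6) {$n$};
      \node[right=2pt] at (6,4.5) {$\pi_n$};
      \node at (3,-1.6) {(ii)};
    \end{scope}
  \end{tikzpicture}
  \caption{The path $K$ in the two cases of Lemma~\ref{lem:path}. Entries inside
  the shaded region are adjacent to neither end of $K$, and they must increase.}
  \label{fig:paths}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
  Suppose that $G_\pi$ stays connected when any one boundary entry is removed. If
  $\pi_1 = n$ or $\pi_n = 1$, then this entry has degree $n-1$ and the others
  span at least $n-2$ edges, which is more than $k$ in total. So the four
  boundary entries are distinct. By Lemma~\ref{lem:path}, we may assume that
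  $G_\pi$ contains the path
  \begin{equation*}
    K = (1, \pi_1, \pi_n, n) \ \text{ in case (i),} \qquad
    K = (1, \pi_1, c, n, \pi_n) \ \text{ in case (ii).}
  \end{equation*}
  This path has two properties.
  \begin{enumerate}
    \item[(a)] \emph{Every entry outside $K$ is adjacent to an inner vertex of
      $K$.} In case (i), it is below $\pi_1$ or above $\pi_n$. In case (ii), an
      entry adjacent to neither $\pi_1$ nor $n$ is above $\pi_1$ and left of $n$,
      hence above and left of $c$.
    \item[(b)] \emph{The entries adjacent to neither end of $K$, the ends
      excluded, form an independent set.} They are all northeast of $1$ and
      southwest of the other end, so an inversion among them would give a $1324$.
  \end{enumerate}
  Let $Z$ be the set of entries outside $K$ that are adjacent to neither end. By
  (a), each entry outside $K \cup Z$ has at least two edges to $K$.

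  Each $z \in Z$ also has at least two edges. Indeed, $z$ is adjacent to an inner
  vertex $x$ of $K$. In case (ii) we have $x \neq c$ by (b), since $c$ is right
  of $1$ and below $\pi_n$. Thus $x$ is a boundary entry, and removing it does
  not isolate $z$.

  As $Z$ is independent, no edge has been counted twice. Together with the edges
  of the path, we find
  \begin{equation*}
    k \geq (|K| - 1) + 2(n - |K|) = 2n - 1 - |K| \geq 2n-6,
  \end{equation*}
  a contradiction.
\end{proof}

\section{The pairs of partitions} \label{sec:pairs}

Let $\lambda^-$ be the partition $\lambda$ without its first row, with
$\varnothing^- = \varnothing$. Directly from the definition of the width,
\begin{equation} \label{eq:recursion}
  w(\lambda) = 1 + \max\{\lambda_1, w(\lambda^-)\}
  \qquad \text{for } \lambda \neq \varnothing.
\end{equation}
Note also that a first row of any length $r \geq w(\nu)$ can be added to a
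partition $\nu$.

\begin{definition}
  Let $\cD^*$ be the set of pairs $(\lambda,\mu)$ of size $k$ with
  $w(\lambda) + w(\mu) \leq n$. A pair of size $k$ outside $\cD^*$ belongs to
  $\cL^*$, $\cB^*$, $\cR^*$ or $\cT^*$ if the sum of the widths drops to at most
  $n-1$ when we remove, respectively, the first row of $\lambda$, the first
  column of $\lambda$, the first row of $\mu$ or the first column of $\mu$.
\end{definition}

The counterpart of Theorem~\ref{thm:structure} is a bound on the area of a
partition. A related estimate for indecomposable $132$-avoiders is used in
\cite[Section~4]{LV}.

\begin{lemma} \label{lem:cover}
  Every pair of size $k$ lies in
  $\cD^* \cup \cL^* \cup \cB^* \cup \cR^* \cup \cT^*$.
\end{lemma}

\begin{proof}
  Let $w'(\lambda)$ be the smaller of the two widths obtained by removing the
  first row or the first column of $\lambda$. We claim that
  \begin{equation*}
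    |\lambda| \geq w(\lambda) + w'(\lambda) - 3.
  \end{equation*}
  This is clear for $\lambda = \varnothing$. Otherwise take a cell $(i,j)$ with
  $i + j = w(\lambda)$, where $i \leq j$ after conjugating if necessary. If
  $i = 1$, then
  $|\lambda| = \lambda_1 + |\lambda^-| \geq w(\lambda) + w(\lambda^-) - 2$. If
  $i \geq 2$, then $|\lambda| \geq ij \geq 2(i+j) - 4 = 2w(\lambda) - 4$, and
  $w(\lambda) \geq w(\lambda^-) + 1$ by \eqref{eq:recursion}. The claim follows.

  A pair of size $k$ in none of the five sets has $w'(\lambda) + w(\mu) \geq n$
  and $w(\lambda) + w'(\mu) \geq n$. Adding these gives
  $k = |\lambda| + |\mu| \geq 2n-6$, a contradiction.
\end{proof}

Two systems of conditions will describe the pairs here and the permutations in
the next section. The first concerns a pair $\omega$ and an integer $r$:
\begin{equation} \label{eq:one}
  u + v \leq n-1, \qquad r \geq n - v, \qquad |\omega| + r = k.
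\end{equation}
The second concerns a pair $\omega$ and two integers $r$ and $s$:
\begin{equation} \label{eq:two}
  r \leq n-2-v, \qquad s \leq n-2-u.
\end{equation}
Let $\cQ$ be the set of triples $(\omega,r,s)$ that satisfy \eqref{eq:two},
$r + s \geq n-1$ and $|\omega| + r + s = k$. We record that, by
\eqref{eq:width bound},
\begin{equation} \label{eq:small}
  |\omega| \leq k-n+1 \quad \Longrightarrow \quad u + v \leq n-4.
\end{equation}
In particular, for each fixed $r \geq n-1$, the system \eqref{eq:one} has exactly
$a(k-r)$ solutions.

\begin{lemma} \label{lem:pairs}
  The number of solutions $(\omega,r)$ of \eqref{eq:one} is $|\cL^*|$, and
  \begin{equation} \label{eq:pairs}
    a(k) = |\cD^*| + 4|\cL^*| - 4|\cQ|.
  \end{equation}
\end{lemma}

\begin{proof}
  A pair $(\lambda,\mu)$ of size $k$ is in $\cL^*$ if and only if
  $w(\lambda^-) < n - w(\mu) < w(\lambda)$. By \eqref{eq:recursion}, this is
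  equivalent to
  \begin{equation*}
    w(\lambda^-) < n - w(\mu) \leq \lambda_1,
  \end{equation*}
  which is \eqref{eq:one} for $\omega = (\lambda^-,\mu)$ and $r = \lambda_1$.
  Every solution of \eqref{eq:one} arises in this way, since $r > u$ allows us to
  put the row back. Moreover, $w(\lambda) = \lambda_1 + 1$ for the pairs in
  $\cL^*$. Removing the first column of $\lambda$ therefore lowers its width by
  at most one, so $\cL^* \cap \cB^* = \varnothing$.

  For $(\lambda,\mu) \in \cL^* \cap \cR^*$, put $\omega = (\lambda^-,\mu^-)$,
  $r = \lambda_1$ and $s = \mu_1$. Then $w(\lambda) = r+1$ and $w(\mu) = s+1$, so
  the inequalities defining $\cL^* \cap \cR^*$ become \eqref{eq:two} and
  $r + s \geq n-1$. Conversely, these imply $r > u$ and $s > v$, so both rows can
  be put back, and the resulting widths are $r+1$ and $s+1$. Hence
  $|\cL^* \cap \cR^*| = |\cQ|$.

  We may conjugate either partition, or exchange the two. Thus $\cL^*$, $\cB^*$,
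  $\cR^*$ and $\cT^*$ have equal cardinality, $\cR^* \cap \cT^* = \varnothing$,
  and each of $\cL^*$, $\cB^*$ meets each of $\cR^*$, $\cT^*$ in $|\cQ|$ pairs.
  Now \eqref{eq:pairs} follows from Lemma~\ref{lem:cover} by
  inclusion--exclusion.
\end{proof}

\section{Comparing the two counts} \label{sec:difference}

Let $\cD$ be the set of decomposable permutations in $\Av_n^k(1324)$, so that
$|\cD| = |\cD^*|$ by Lemma~\ref{lem:code}. Let $\cL$, $\cB$, $\cR$ and $\cT$ be
the sets of indecomposable $\pi \in \Av_n^k(1324)$ for which, respectively,
$\pi \delete \pi_1$, $\pi \delete 1$, $\pi \delete \pi_n$ and $\pi \delete n$ is
decomposable. The inverse exchanges $\cL$ with $\cB$ and $\cR$ with $\cT$. The
reverse-complement exchanges $\cL$ with $\cR$ and $\cB$ with $\cT$. The
disjointness in the next lemma was also observed in \cite{LV}.

\begin{lemma} \label{lem:one}
  We have $|\cL| = |\cL^*| - A(k-n)$ and
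  $\cL \cap \cB = \cR \cap \cT = \varnothing$.
\end{lemma}

\begin{proof}
  Each $\pi \in \cL$ arises from a unique $\omega[n-1]$ by adding a first entry,
  adjacent to the $r = \pi_1 - 1$ lowest old entries. Such an extension is
  indecomposable exactly when the new entry has a neighbor in the last component,
  that is, when $r \geq n-v$. It then avoids $1324$: the new entry could only be
  the first letter of an occurrence, but the entries above it lie in the last
  component, which avoids $213$. So $\cL$ corresponds to the solutions of
  \eqref{eq:one} with $r \leq n-1$. The remaining solutions number
  $\sum_{r \geq n} a(k-r) = A(k-n)$, and Lemma~\ref{lem:pairs} gives the first
  claim.

  For $\pi \in \cL$, the entry $\pi_1$ has a neighbor in every component of
  $\pi \delete \pi_1$, and it is adjacent to the whole first component, which
  contains the entry $1$. Hence $G_\pi$ stays connected when $1$ is removed. Thus
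  $\cL \cap \cB = \varnothing$, and $\cR \cap \cT = \varnothing$ by symmetry.
\end{proof}

\begin{lemma} \label{lem:two}
  We have $|\cL \cap \cT| = |\cQ| + a(k-n+1)$ and
  $|\cL \cap \cR| = |\cQ| + A(k-n+1)$.
\end{lemma}

\begin{proof}
  The permutations in $\cL$ with $\pi_1 = n$ correspond to the $a(k-n+1)$
  solutions of \eqref{eq:one} with $r = n-1$. They lie in $\cT$, and hence not in
  $\cR$. It remains to count the members of the two intersections with
  $\pi_1 \neq n$. Put $z = n$ for $\cL \cap \cT$, and $z = \pi_n$ for
  $\cL \cap \cR$.

  When $\pi_1 \neq n$, the last component of $\pi \delete \pi_1$ has at least two
  entries by \eqref{eq:one}. One of them is $z$, so removing both $\pi_1$ and $z$
  leaves a decomposable permutation. We therefore start from an arbitrary
  $\tau = \omega[n-2]$ and determine the ways of adding $\pi_1$ and $z$. Let $r$
  and $s$ be their numbers of neighbors in $\tau$. The neighbors of $\pi_1$ are
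  the $r$ lowest entries. Those of $z$ are the $s$ last entries if $z = n$, and
  the $s$ highest if $z = \pi_n$.

  Both $\pi \delete z$ and $\pi \delete \pi_1$ are decomposable exactly when
  $\pi_1$ has no neighbor in the last component of $\tau$ and $z$ has none in the
  first. This is condition \eqref{eq:two}, which we now assume. The other
  components are single vertices, so $G_\pi$ can be connected only if
  \begin{equation} \label{eq:meet}
    \text{$\pi_1$ and $z$ are adjacent or have a common neighbor.}
  \end{equation}
  Conversely, \eqref{eq:meet} implies that every entry of $\tau$ is adjacent to
  $\pi_1$ or $z$, so $G_\pi$ is connected. It also implies that $\pi$ avoids
  $1324$. Indeed, the middle letters of a $1324$ are not boundary entries, so
  they form an inversion in the first or last component of $\tau$. Since $\pi_1$
  is adjacent to the whole first component and $z$ to the whole last one, we
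  would get a $132$ in the former or a $213$ in the latter.

  So we must count the extensions with $k$ inversions that satisfy \eqref{eq:two}
  and \eqref{eq:meet}.
  \begin{itemize}
    \item If $z = n$, then $\pi_1$ and $z$ are not adjacent, and $(\omega,r,s)$
      determines $\pi$. Condition \eqref{eq:meet} says that $r + s \geq n-1$, and
      $\inv(\pi) = |\omega| + r + s$.
    \item If $z = \pi_n$, then \eqref{eq:meet} says that $\pi_1 > \pi_n$. Given
      $(\omega,r,s)$, there is one such $\pi$ if $r + s \geq n-2$ and none
      otherwise, and $\inv(\pi) = |\omega| + r + s + 1$.
  \end{itemize}
  In both cases $\omega$ ranges over the $A(k-n+1)$ pairs of size at most
  $k-n+1$. No further restriction is needed: $\omega[n-2]$ exists by
  \eqref{eq:small}, and $r,s \geq 0$ follows from \eqref{eq:two} and
  $r + s \geq n-2$. In the first case we count the solutions of \eqref{eq:two}
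  with $r + s = k - |\omega|$, and the total is $|\cQ|$. In the second we count
  those with $r + s = k - |\omega| - 1$. The two upper bounds in \eqref{eq:two}
  add up to at least $2n - 6 - |\omega| > k - |\omega|$, so lowering the
  prescribed sum by one gives exactly one more solution for each $\omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  By Theorem~\ref{thm:structure}, the disjointness in Lemma~\ref{lem:one} and
  symmetry, inclusion--exclusion gives
  \begin{equation*}
    \av_n^k(1324) = |\cD| + 4|\cL| - 2|\cL \cap \cT| - 2|\cL \cap \cR|.
  \end{equation*}
  Subtract \eqref{eq:pairs} and apply Lemmas~\ref{lem:one} and~\ref{lem:two}:
  \begin{align*}
    \av_n^k(1324) - a(k) &= -4A(k-n) - 2a(k-n+1) - 2A(k-n+1) \\
    &= -4a(k-n+1) - 6A(k-n).
  \end{align*}
  This is the first formula. It holds for $n+1$ as well, and the second follows.

  Finally, let $\sigma$ have length $n+1$. The inequality
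  $|\sigma_i - i| \geq n-1$ means that $(i,\sigma_i)$ is one of the six points
  \begin{equation*}
    (1,n+1), \ (n+1,1), \qquad (1,n), \ (2,n+1), \ (n,1), \ (n+1,2).
  \end{equation*}
  The entry has degree $n$ in the first two cases and $n-1$ in the other four. If
  $\inv(\sigma) = k$ there is at most one such entry, since two would account for
  at least $2n-3$ inversions. Such an entry is never part of a $1324$, in which
  every letter has at least two non-neighbors. Removing it is therefore a
  bijection onto $\Av_n^{k-n}(1324)$ in each of the first two cases, and onto
  $\Av_n^{k-n+1}(1324)$ in each of the others. By \eqref{eq:stable}, the total is
  $2a(k-n) + 4a(k-n+1)$.
\end{proof}

\section{Further directions} \label{sec:further}

Both coverings fail at $k = 2n-6$. For $n = 7$, Theorem~\ref{thm:structure} fails
for the permutation $3612745$ found in \cite{LV}, and Lemma~\ref{lem:cover} fails
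for the pair $((2,2),(2,2))$. Meng \cite{Meng} showed that the exceptional
permutations with $2n-6$ inversions are inflations of $31524$ and its inverse;
this is the pattern formed by our path $K$ in case (ii). Extending the comparison
to larger $k$ would require matching the exceptions on the two sides.

Our proof does not construct an injection from length $n$ to length $n+1$. The
last sentence of Theorem~\ref{thm:main} suggests looking for one with a simpler
image than that of \cite{LV}.

\begin{question}
  For $k \leq 2n-7$, is there a simple bijection from $\Av_n^k(1324)$ to the set
  of $\sigma \in \Av_{n+1}^k(1324)$ with $|\sigma_i - i| \leq n-2$ for all $i$?
\end{question}

\end{document}
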